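\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\dd{\mathrm{d}}

\begin{document}

\title{From Donsker's Theorem to\\ Noise Reinforced Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bertoin's invariance principle for step-reinforced
random walks with reinforcement parameter $p\in(0,1/2)$ and square integrable
steps. By sorting the past before sampling from it, we couple the reinforced
steps with i.i.d.\ variables $X_1,X_2,\ldots$ so that the centered walk at time
$n$ equals $\sum_{j\leq n}(n/j)^pX_j$, up to an error $o(\sqrt n)$. The
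invariance principle then follows from Donsker's theorem. No central limit
theorem for martingales is needed, and bounded and unbounded steps are treated
at once.

\medskip\noindent
\textbf{Keywords:} Reinforcement, Invariance Principle, Quantile Coupling,
Elephant Random Walk.

\smallskip\noindent
\textbf{Mathematics Subject Classification:} 60F17; 60G50.
\end{abstract}

\section{Introduction}

Given $p\in(0,1/2)$, the \textit{noise reinforced Brownian motion} is the
continuous centered Gaussian process $\hat B$ such that
\begin{equation}\label{E:cov}
\EE(\hat B(s)\hat B(t))=\frac{s^{1-p}\,t^p}{1-2p},\qquad 0\leq s\leq t.
\end{equation}
It describes the large scale behavior of the elephant random walk of Sch\"utz
and Trimper \cite{ST} in the diffusive regime; see \cite{BB,CGS}. Bertoin
\cite{Ber} proved that this limit is universal. It arises for every walk with
square integrable steps which, at each time, repeats a uniformly chosen past
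step with probability $p$ and makes a fresh step otherwise. The aim of this note
is to derive Bertoin's theorem directly from its special case $p=0$, which is
Donsker's theorem.

The earlier proofs that we know of rest on limit theorems for martingales. In
\cite{Ber}, the walk is embedded in a Yule process, the martingale functional
central limit theorem is applied jointly with the limit of the Yule process, and
the random time change is then undone. Bertenghi and Rosales-Ortiz \cite{BR}
avoid the time change by working with a discrete martingale that Bercu
\cite{Bercu} had used for the elephant random walk. In both works, one
determines the asymptotic behavior of a random quadratic variation, proves the
theorem for bounded steps, and extends it by truncating the walk. Hu and Zhang
\cite{HZ} obtain strong invariance principles from the Skorokhod embedding of
martingales. Extensions to non-uniform memory, again by martingale methods, can
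be found in \cite{BL,MM,WY}.

We rely instead on a coupling. When the walk repeats a step, the fresh variable
that was available at that time is normally thrown away. We use it to select the
\textit{rank} of the step to be repeated. This leaves the law of the walk
unchanged, but makes the $n$-th reinforced step close in $L^2$ to the $n$-th
fresh one. Doob's inequality then reduces the problem to a weighted sum of
i.i.d.\ variables. There is no quadratic variation to study and no Lindeberg
condition to check. All that remains of the truncation argument is the density
of step functions in $L^2(0,1)$.

The individual devices are not new. Our construction is a form of the classical
quantile coupling (see, e.g.\ \cite{Major}), and driving an urn by uniform
variables is standard \cite{HLS}. Reinforced uniform variables were studied in
\cite{BerEmp}. The normalization by $n^{-p}$ in Lemma~\ref{L2} is a variant of
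the martingale of \cite{Bercu,BR}. Urns were approximated by solutions of linear
equations driven by Brownian noise in \cite{BHZ}, and the elephant random walk
was compared with the simple random walk, for the purpose of recurrence, in
\cite{CL}. What we have not found in the literature is Lemma~\ref{L1} and its
use for the invariance principle.

\section{Some classical facts}

Let $B$ be a standard Brownian motion. As in \cite{Ber}, we realize $\hat B$ as
\begin{equation}\label{E:Wiener}
\hat B(t)=t^p\int_0^t s^{-p}\,\dd B(s),\qquad t\geq0;
\end{equation}
this process is continuous, centered and Gaussian, and \eqref{E:cov} is the
It\^o isometry.

We write $\Rightarrow$ for convergence in distribution in the Skorokhod space of
c\`adl\`ag paths on $[0,\infty)$, and $\|\cdot\|_2$ for the norm of $L^2(\PP)$.
Besides Doob's inequality $\|\sup_{s\leq t}|M(s)|\|_2\leq2\|M(t)\|_2$ for
martingales, we use two textbook results; see \cite{Bil} and Chapter VI of
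\cite{JS}.

\begin{itemize}
\item \textit{Donsker's theorem.} If $X_1,X_2,\ldots$ are i.i.d., centered and
with unit variance, then $B_n\Rightarrow B$, where
\begin{equation}\label{E:Bn}
B_n(t)=n^{-1/2}\sum_{j\leq nt}X_j.
\end{equation}
By Skorokhod's representation theorem and the continuity of $B$, there are
versions of the $B_n$ and of $B$ such that, a.s., $B_n\to B$ uniformly on
compact intervals.
\item \textit{Slutsky's lemma.} If $Y_n\Rightarrow Y$ and
$\sup_{t\leq T}|Z_n(t)|\to0$ in probability for every $T>0$, then
$Y_n+Z_n\Rightarrow Y$.
\end{itemize}

\section{The invariance principle and a coupling}\label{s:coupling}

Let $X$ be a non-constant real random variable with law $\mu$, and let
$p\in(0,1)$. Consider a sequence $\hat X_1,\hat X_2,\ldots$ such that $\hat X_1$
has law $\mu$ and, given $\hat X_1,\ldots,\hat X_n$, the variable $\hat X_{n+1}$
has law
\begin{equation}\label{E:law}
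(1-p)\mu+\frac pn\sum_{j=1}^n\delta_{\hat X_j}.
\end{equation}
The \textit{step-reinforced random walk} is
$\hat S(n)=\hat X_1+\cdots+\hat X_n$, with $\hat S(0)=0$. The following
statement is Theorem 3.3 in \cite{Ber}.

\begin{theorem}[Bertoin]\label{T}
If $p\in(0,1/2)$ and $\EE(X^2)<\infty$, then as $n\to\infty$,
$$
\left(\frac{\hat S(\lfloor nt\rfloor)-nt\,\EE(X)}
{\sqrt{n\,\mathrm{Var}(X)}}\right)_{t\geq0}\ \Rightarrow\ \hat B.
$$
\end{theorem}

The theorem only involves the law of $\hat S$, so we may construct the walk as
we please. Let $U_1,U_2,\ldots$ be uniform on $(0,1)$ and
$\varepsilon_2,\varepsilon_3,\ldots$ be Bernoulli with parameter $p$, all these
variables being independent. Write $\FF_n$ for the sigma-algebra generated by
those with index at most $n$. Set $\hat U_1=U_1$ and
$$
\hat U_{n+1}=
\begin{cases}
U_{n+1}&\text{if }\varepsilon_{n+1}=0,\\
\text{the $\lceil nU_{n+1}\rceil$-th smallest of }\hat U_1,\ldots,\hat U_n
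&\text{if }\varepsilon_{n+1}=1,
\end{cases}
$$
where values are counted with their multiplicities. The rank
$\lceil nU_{n+1}\rceil$ is uniform on $\{1,\ldots,n\}$ and independent of
$\FF_n$ and $\varepsilon_{n+1}$. Hence, given $\FF_n$, the law of $\hat U_{n+1}$
is
$$
(1-p)\,\mathrm{Unif}(0,1)+\frac pn\sum_{j=1}^n\delta_{\hat U_j}.
$$
Taking expectations, we see by induction that \textit{every $\hat U_n$ is
uniform on $(0,1)$}. Finally, let $g:(0,1)\to\RR$ be the quantile function of
$\mu$, and put
$$
X_n=g(U_n)\qquad\text{and}\qquad\hat X_n=g(\hat U_n).
$$
The $X_n$ are i.i.d.\ with law $\mu$, each $\hat X_n$ has law $\mu$, and the
conditional law of $\hat X_{n+1}$ given $\FF_n$ is \eqref{E:law}. We have thus
built a step-reinforced random walk.

Here is the idea behind this construction. Among $n$ points that are evenly
spread over $(0,1)$, the one with rank $\lceil nu\rceil$ lies near $u$. So
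$\hat U_{n+1}$ should be close to $U_{n+1}$, whether it is a repetition or not.
The difference $\hat X_{n+1}-X_{n+1}$ is then small, and only its conditional
mean will leave a trace in the limit.

\section{Proof of the invariance principle}

An affine transformation of $X$ acts in the same way on every step, and
$|nt-\lfloor nt\rfloor|\leq1$. We may therefore suppose that $\EE(X)=0$ and
$\EE(X^2)=1$. We first compare the two sequences of steps, then replace $\hat S$
by a weighted sum of the $X_j$, and finally apply Donsker's theorem.

\subsection{On the coupled steps}

\begin{lemma}\label{L1}
For every Borel function $f\in L^2(0,1)$, we have
$\|f(\hat U_n)-f(U_n)\|_2\to0$. In particular, $\|\hat X_n-X_n\|_2\to0$.
\end{lemma}

\begin{proof}
First take $f=\mathbf 1_{(0,x]}$ with $0<x\leq1$, and set
$$
e_n=\EE|f(\hat U_n)-f(U_n)|=\|f(\hat U_n)-f(U_n)\|_2^2,
$$
$$
\hat F_n=\frac1n\sum_{j=1}^nf(\hat U_j),\qquad F_n=\frac1n\sum_{j=1}^nf(U_j).
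$$
When $\varepsilon_{n+1}=1$, we have $\hat U_{n+1}\leq x$ if and only if
$\lceil nU_{n+1}\rceil\leq n\hat F_n$, that is, if and only if
$U_{n+1}\leq\hat F_n$. So $f(\hat U_{n+1})\neq f(U_{n+1})$ exactly when
$\varepsilon_{n+1}=1$ and $U_{n+1}$ falls between $x$ and $\hat F_n$. Since
$F_n$ has mean $x$ and variance at most $1/n$, this gives
$$
e_{n+1}=p\,\EE|\hat F_n-x|
\leq p\,\EE|\hat F_n-F_n|+\EE|F_n-x|
\leq p\,\frac{e_1+\cdots+e_n}{n}+\frac1{\sqrt n}.
$$
Thus $\ell=\limsup e_n\in[0,1]$ satisfies $\ell\leq p\ell$, and $\ell=0$.

By linearity, the claim holds for every linear combination $h$ of such
indicators, and these are dense in $L^2(0,1)$. As $U_n$ and $\hat U_n$ are both
uniform, we have for a general $f$
$$
\|f(\hat U_n)-f(U_n)\|_2\leq2\|f-h\|_{L^2(0,1)}+\|h(\hat U_n)-h(U_n)\|_2.
$$
Let $n\to\infty$ and then $h\to f$. The last assertion is the case $f=g$.
\end{proof}

\subsection{Reduction to independent steps}

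We now introduce the discrete counterpart of \eqref{E:Wiener},
$$
W(k)=k^p\sum_{j=1}^kj^{-p}X_j,\qquad k\geq0.
$$

\begin{lemma}\label{L2}
If $p\in(0,1/2)$, then
$\big\|\max_{k\leq n}|\hat S(k)-W(k)|\big\|_2=o(\sqrt n)$.
\end{lemma}

\begin{proof}
By \eqref{E:law}, $\EE(\hat X_{j+1}-X_{j+1}\mid\FF_j)=p\hat S(j)/j$. Hence
$$
D_1=0,\qquad D_{j+1}=\hat X_{j+1}-X_{j+1}-p\hat S(j)/j
$$
are martingale differences, and $\|D_j\|_2\leq\|\hat X_j-X_j\|_2\to0$ by
Lemma~\ref{L1}. Multiply the identity
$\hat S(j+1)=(1+p/j)\hat S(j)+X_{j+1}+D_{j+1}$ by $(j+1)^{-p}$ and sum over
$1\leq j<k$. We get
\begin{equation}\label{E:dec}
k^{-p}\hat S(k)=\sum_{j=1}^kj^{-p}X_j+\sum_{j=1}^kj^{-p}D_j
+\sum_{j=1}^{k-1}c_j\hat S(j),
\end{equation}
where
$$
c_j=(j+1)^{-p}\big(1+p/j-(1+1/j)^p\big)=O(j^{-2-p}).
$$
The trivial bound $\|\hat S(j)\|_2\leq j$ shows that
$C=\sum_{j\geq1}|c_j|\,\|\hat S(j)\|_2$ is finite. Doob's inequality now yields
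$$
\Big\|\max_{k\leq n}|\hat S(k)-W(k)|\Big\|_2
\leq2n^p\Big(\sum_{j=1}^nj^{-2p}\|D_j\|_2^2\Big)^{1/2}+Cn^p.
$$
Since $\|D_j\|_2\to0$ and $2p<1$, the sum is $o(n^{1-2p})$, and the right-hand
side is $o(\sqrt n)$.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

By Lemma~\ref{L2} and Slutsky's lemma, it suffices to show that
$n^{-1/2}W(\lfloor n\,\cdot\rfloor)\Rightarrow\hat B$. With $B_n$ as in
\eqref{E:Bn}, we have
$$
n^{-1/2}W(\lfloor nt\rfloor)=\Big(\frac{\lfloor nt\rfloor}n\Big)^pI_n(t),
\qquad\text{where }I_n(t)=\int_{(0,t]}s^{-p}\,\dd B_n(s).
$$
The law of this process depends only on that of $B_n$. By Donsker's theorem, we
may thus assume that $B_n\to B$ uniformly on compact intervals, a.s. Put
$I(t)=\int_0^ts^{-p}\,\dd B(s)$ and fix $0<\eta<T$. For $\eta\leq t\leq T$, an
integration by parts gives
$$
I_n(t)-I_n(\eta)=t^{-p}B_n(t)-\eta^{-p}B_n(\eta)
+p\int_\eta^ts^{-1-p}B_n(s)\,\dd s,
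$$
and the same formula links $I$ and $B$. Therefore
$$
\sup_{t\leq T}|I_n(t)-I(t)|\leq2\eta^{-p}\sup_{t\leq T}|B_n(t)-B(t)|
+\sup_{t\leq\eta}|I_n(t)|+\sup_{t\leq\eta}|I(t)|.
$$
The first term on the right tends to $0$ a.s. By Doob's inequality,
$$
\EE\Big(\sup_{t\leq\eta}I_n(t)^2\Big)\leq\frac4n\sum_{j\leq n\eta}(j/n)^{-2p}
\leq4\int_0^\eta s^{-2p}\,\dd s,
$$
and the final bound also holds for $I$. Letting $n\to\infty$ and then
$\eta\to0$, we find that $I_n\to I$ uniformly on $[0,T]$, in probability. Since
$(\lfloor nt\rfloor/n)^p\to t^p$ uniformly, and $t^pI(t)=\hat B(t)$ by
\eqref{E:Wiener}, the theorem follows. \qed

\begin{remark}
The identity \eqref{E:dec} and the bound $C<\infty$ hold for every $p\in(0,1)$.
For $p>1/2$, the first two sums in \eqref{E:dec} are martingales bounded in
$L^2(\PP)$, so $n^{-p}\hat S(n)$ converges a.s.\ and in $L^2(\PP)$ to some
variable $L$. This limit is non-degenerate, because
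$$
\EE(L\mid\FF_1)=X_1\lim_{n\to\infty}n^{-p}\prod_{j<n}(1+p/j)
=\frac{X_1}{\Gamma(1+p)}.
$$
We thus also recover the super-diffusive limit theorem, Theorem 3.2 in
\cite{Ber}.
\end{remark}

\end{document}
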